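\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\phix}{{\phi(\cdot)}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Characterization of generalized Orlicz spaces: a short proof]
{A short proof of the characterization of generalized Orlicz--Sobolev spaces by mean oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

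\begin{abstract}
Ferreira, H\"ast\"o and Ribeiro characterized the functions with gradient in a
generalized Orlicz space by means of a smoothed difference quotient, and recovered
the modular and the norm of the gradient as limits. We give a short, self-contained
proof of their theorem, on arbitrary open sets and under the original hypotheses.
The quotient converges at every Lebesgue point of the gradient, and two applications
of Fatou's lemma turn this into convergence of the modulars. The proof needs no
density theorem, no maximal theorem and no reflexivity theorem for generalized
Orlicz spaces.
\end{abstract}

\maketitle

\section{Introduction}

The formula of Bourgain, Brezis and Mironescu \cite{BBM} expresses
$\int|\nabla f|^p\,dx$ as a limit of integrals of difference quotients. Suppose that
the power $t^p$ is replaced by a function $\phi(x,t)$ which depends on the point,
such as $t^{p(x)}$ or $t^p+a(x)t^q$. Translations are then in general unbounded on
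the corresponding space $L^\phix$, and the difference quotient needs a substitute.
Building on \cite{DH}, H\"ast\"o and Ribeiro \cite{HR} used the mean oscillation
over a ball divided by the radius, and obtained a limit formula for variable
exponents. Ferreira, H\"ast\"o and Ribeiro \cite{FHR} extended it to generalized
Orlicz spaces on open sets. The purpose of this note is to prove their theorem more
simply.

In \cite{FHR} the formula is proved first for smooth functions. It is then extended
by a density theorem and an estimate near the boundary. The converse implication is
a two-stage bootstrap which relies on weak compactness in Orlicz spaces. Yang, Yang
and Yuan \cite{YYY} independently treated $\Omega=\Rn$, with kernels supported in
$[0,1]$, for a wider class of $\phi$ that includes weighted examples not considered
here. They too pass through smooth functions. Density and the boundedness of the
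maximal operator are hypotheses in their theorem, and in the present setting these
are supplied by results of \cite{HHK,Has}. Related limits in ball Banach function
spaces on $\Rn$, taken along a single radius, are due to Jia et al.; see the account
in \cite[Section~1]{BPYYZ}.

The proof below differs from that of \cite{FHR} in three respects.
\begin{enumerate}
\item The limit is computed pointwise for $f$ itself. Smooth approximation in
$L^\phix$ and the boundary estimate are therefore unnecessary.
\item The integrands are dominated by ball averages of one integrable function.
These majorants vary with the radius, but their integrals never exceed the integral
of their limit. This is all that Fatou's lemma requires, so no maximal function is
needed either.
\item For the converse it suffices to show that $f$ has a weak gradient. The global
bound on the gradient is then the lower bound already given by Fatou's lemma, and
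there is nothing to bootstrap.
\end{enumerate}

The individual tools are known. Lemma~\ref{lem:jensen} is a version of H\"ast\"o's
key estimate \cite[Lemma~4.4]{Has}, see also \cite[Lemma~2.12]{FHR}, and we include
a direct proof. Lemma~\ref{lem:point} is the classical argument for
$L^1$-differentiability. Almost everywhere limits of Bourgain--Brezis--Mironescu
functionals were studied by Spector \cite{Sp} and by Brezis and Nguyen \cite{BN}.
Dominated convergence with varying majorants is often called Pratt's lemma
\cite{Pr}. The mollifier estimate and the duality step in
Proposition~\ref{prop:converse} are standard; compare Haj\l asz \cite{Haj} and Frank
\cite[Section~2]{Fr}. Our contribution is to combine these tools so that the
heavier parts of the earlier proofs drop out.

\medskip

Let $\Omega\subset\Rn$ be open, and let $(\psi_\epsilon)_{\epsilon>0}$ be
non-negative measurable functions on $(0,\infty)$ with
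\begin{equation}\label{eq:kernel}
\int_0^\infty\psi_\epsilon(r)\,dr=1
\qquad\text{and}\qquad
\lim_{\epsilon\to0^+}\int_\gamma^\infty\psi_\epsilon(r)\,dr=0
\quad\text{for all }\gamma>0.
\end{equation}
Put $\Omega_r:=\{x\in\Omega:\dist(x,\partial\Omega)>r\}$. For
$f\in L^1_\loc(\Omega)$, the smoothed difference quotient is
\[
D_rf(x):=\frac1r\fint_{B(x,r)}|f(y)-f_{B(x,r)}|\,dy\qquad(x\in\Omega_r),
\]
extended by zero to $\Omega\setminus\Omega_r$. On $\Omega_r$ this is the quantity
$\frac1rM^\#_{B(x,r)}f$ of \cite{FHR}. Define
\begin{align*}
\varrho^\epsilon_\#(f)&:=\int_0^\infty\!\!\int_\Omega\phi(x,D_rf(x))\,dx\,\psi_\epsilon(r)\,dr,\\
\|f\|^\epsilon_\#&:=\inf\{\lambda>0:\varrho^\epsilon_\#(f/\lambda)\le1\},
\end{align*}
and $c_n:=\fint_{B(0,1)}|x\cdot e_1|\,dx$. The modular $\varrho$, the norm
$\|\cdot\|_\phix$ and the hypotheses on $\phi$ are recalled in
Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem~1.1]{FHR}}]\label{thm:main}
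Suppose that $\phi\in\Phi(\Omega)$ satisfies \textup{(A)}, \textup{(aInc)} and
\textup{(aDec)}, and that \eqref{eq:kernel} holds. For every
$f\in L^1_\loc(\Omega)$,
\[
\nabla f\in L^\phix(\Omega;\Rn)
\quad\Longleftrightarrow\quad
\limsup_{\epsilon\to0^+}\varrho^\epsilon_\#(f)<\infty .
\]
When these conditions hold,
\begin{equation}\label{eq:limits}
\lim_{\epsilon\to0^+}\varrho^\epsilon_\#(f)=\varrho(c_n|\nabla f|)
\qquad\text{and}\qquad
\lim_{\epsilon\to0^+}\|f\|^\epsilon_\#=c_n\|\nabla f\|_\phix .
\end{equation}
\end{theorem}

The theorem is the combination of Propositions~\ref{prop:direct} and
\ref{prop:converse}. Its variant for weak $\Phi$-functions is
Theorem~\ref{thm:weak}.

\begin{remark}
The proof shows that the upper limit in the theorem may be replaced by the lower
limit. It also shows that \eqref{eq:limits} holds for
$\nabla f\in L^\phix(\Omega;\Rn)$ without (aInc), as anticipated in
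\cite[Remark~4.2]{FHR}. In the converse, (aInc) cannot simply be omitted: for
$\phi(x,t)=t$ and $f=\chi_{(0,\infty)}$ on $\mathbb R$ we have
$D_rf\le\frac1{2r}\chi_{(-r,r)}$, hence $\varrho^\epsilon_\#(f)\le1$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We fix notation, list the assumptions, and prove the one inequality in which the
dependence of $\phi$ on $x$ plays a role.

\subsection{Notation}

Functions are real-valued, $|B|$ is the Lebesgue measure of a ball $B$, and
$u_B=\fint_Bu\,dy$ is the mean of $u$ over $B$. We use Lebesgue's differentiation
theorem, Fatou's lemma, the duality of Lebesgue spaces, and the $L^1$-Poincar\'e
inequality on balls \cite[Section~5.8.1]{Ev}. The last of these says that there is
$P=P(n)$ such that
\begin{equation}\label{eq:poincare}
D_rf(x)\le P\fint_{B(x,r)}|\nabla f|\,dy
\qquad\text{for }f\in W^{1,1}_\loc(\Omega),\ x\in\Omega_r.
\end{equation}

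\subsection{\texorpdfstring{$\Phi$}{Phi}-functions and generalized Orlicz spaces}

\begin{definition}
Let $\phi:\Omega\times[0,\infty)\to[0,\infty]$ be measurable in $x$ and
non-decreasing in $t$, with $\phi(x,0)=\lim_{t\to0^+}\phi(x,t)=0$ and
$\lim_{t\to\infty}\phi(x,t)=\infty$. We write
\begin{enumerate}
\item[(i)] $\phi\in\Phi(\Omega)$ if each $\phi(x,\cdot)$ is convex and
left-continuous;
\item[(ii)] $\phi\in\Phi_w(\Omega)$ if there is $L\ge1$ with
$\phi(x,s)/s\le L\,\phi(x,t)/t$ for all $x\in\Omega$ and $0<s\le t$.
\end{enumerate}
\end{definition}

For $\phi\in\Phi(\Omega)$, convexity gives
\begin{equation}\label{eq:inc}
\frac{\phi(x,s)}s\le\frac{\phi(x,t)}t\qquad\text{for }0<s\le t.
\end{equation}
The modular and the norm of a measurable function $u$ are
\[
\varrho(u):=\int_\Omega\phi(x,|u(x)|)\,dx,
\qquad
\|u\|_\phix:=\inf\{\lambda>0:\varrho(u/\lambda)\le1\}.
\]
The space $L^\phix(\Omega)$ consists of those $u$ with $\varrho(\lambda u)<\infty$
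for some $\lambda>0$. The statement $\nabla f\in L^\phix(\Omega;\Rn)$ means that
$f\in W^{1,1}_\loc(\Omega)$ and $|\nabla f|\in L^\phix(\Omega)$. Since $D_rf(x)$ is
continuous on the open set $\{(x,r):x\in\Omega_r\}$, the integrand defining
$\varrho^\epsilon_\#(f)$ is jointly measurable for $\phi\in\Phi(\Omega)$.

\subsection{Main assumptions}

Let $\phi^{-1}(x,\tau):=\inf\{t\ge0:\phi(x,t)\ge\tau\}$. The following are the
conditions of \cite{FHR}. In the first two, the inequality is required for
a.e.\ $x\in\Omega$ and all $0<s\le t$.
\begin{itemize}
\item[(aInc)] There are $p>1$ and $c_\uparrow>0$ with
$s^{-p}\phi(x,s)\le c_\uparrow t^{-p}\phi(x,t)$.
\item[(aDec)] There are $q>1$ and $c_\downarrow>0$ with
$t^{-q}\phi(x,t)\le c_\downarrow s^{-q}\phi(x,s)$.
\item[(A)] There are $\beta,\sigma>0$ and $h\in L^1(\Omega)\cap L^\infty(\Omega)$
such that (A0)--(A2) hold.
\item[(A0)] $\phi(x,\beta\sigma)\le1\le\phi(x,\sigma)$ for all $x\in\Omega$.
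\item[(A1)] $\phi(x,\beta t)\le\phi(y,t)$ whenever $x,y$ lie in a ball
$B\subset\Omega$ and $\sigma\le t\le\phi^{-1}(y,1/|B|)$.
\item[(A2)] $\phi(x,\beta t)\le\phi(y,t)+h(x)+h(y)$ for a.e.\ $x,y\in\Omega$ and all
$t\in[0,\sigma]$.
\end{itemize}
Replacing $h$ by $|h|$, we take $h\ge0$. By (aDec), for each $\lambda>0$ there is
$C_\lambda$ such that
\begin{equation}\label{eq:doubling}
\phi(x,\lambda t)\le C_\lambda\,\phi(x,t)
\qquad\text{for a.e.\ $x$ and all }t\ge0.
\end{equation}
In particular, $\varrho(u)<\infty$ for all $u\in L^\phix(\Omega)$. Together with
(A0), \eqref{eq:doubling} shows that $\phi(x,\cdot)$ is finite for a.e.\ $x$. If
$\phi\in\Phi(\Omega)$, it is therefore continuous for a.e.\ $x$.

\begin{lemma}\label{lem:jensen}
Let $\phi\in\Phi(\Omega)$ satisfy \textup{(A)}. For a.e.\ $x\in\Omega$, every ball
$B$ with $x\in B\subset\Omega$, and every non-negative $u\in L^1(B)$ with
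$\int_B\phi(y,u(y))\,dy<1$,
\[
\phi\big(x,\tfrac\beta2u_B\big)\le\fint_B\big[\phi(y,u(y))+h(x)+h(y)\big]\,dy.
\]
\end{lemma}

\begin{proof}
Fix $x$ such that (A2) holds for a.e.\ $y$. We may assume that
$s:=\frac12u_B>0$. Let $E:=\{y\in B:u(y)\ge s\}$. Since
$\int_{B\setminus E}u\,dy\le s|B|$, we have
\begin{equation}\label{eq:half}
\frac1{|B|}\int_E\frac{u(y)}s\,dy\ge1.
\end{equation}

Suppose that $s\le\sigma$. For a.e.\ $y\in E$, \eqref{eq:inc} combined with (A2) or
with (A0) gives
\begin{align*}
\frac{\phi(x,\beta s)}s&\le\frac{\phi(x,\beta u(y))}{u(y)}
\le\frac{\phi(y,u(y))+h(x)+h(y)}{u(y)}&&\text{if }u(y)\le\sigma,\\
\frac{\phi(x,\beta s)}s&\le\frac{\phi(x,\beta\sigma)}\sigma
\le\frac{\phi(y,\sigma)}\sigma\le\frac{\phi(y,u(y))}{u(y)}&&\text{if }u(y)>\sigma.
\end{align*}
Multiply by $u(y)/|B|$, integrate over $E$ and use \eqref{eq:half} to get the claim.

Suppose that $s>\sigma$, and let $m:=\min\{\phi(x,\beta s),1/|B|\}$. Then
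$m\le\phi(y,s)$ for all $y\in B$. Indeed, if $\phi(y,s)<1/|B|$, then
$s\le\phi^{-1}(y,1/|B|)$ and (A1) applies. By \eqref{eq:inc},
$m\,u(y)/s\le\phi(y,u(y))$ on $E$, so \eqref{eq:half} yields
\[
m\le\fint_B\phi(y,u(y))\,dy<\frac1{|B|}.
\]
Hence $m=\phi(x,\beta s)$, and the claim follows.
\end{proof}

\section{Auxiliary results}

Here we let $r\to0^+$ in $D_rf$, first pointwise and then in the modular. The
kernels $\psi_\epsilon$ do not appear yet.

\begin{lemma}\label{lem:point}
If $f\in W^{1,1}_\loc(\Omega)$, then $D_rf\to c_n|\nabla f|$ a.e.\ in $\Omega$ as
$r\to0^+$.
\end{lemma}

\begin{proof}
Let $x$ be a Lebesgue point of $\nabla f$, let $r<\dist(x,\partial\Omega)$, and put
$\ell(y):=\nabla f(x)\cdot y$. By scaling and rotation,
$D_r\ell(x)=c_n|\nabla f(x)|$. The triangle inequality and \eqref{eq:poincare} give
\[
|D_rf(x)-D_r\ell(x)|\le D_r(f-\ell)(x)
\le P\fint_{B(x,r)}|\nabla f(y)-\nabla f(x)|\,dy\to0.\qedhere
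\]
\end{proof}

\begin{lemma}\label{lem:modular}
Let $\phi\in\Phi(\Omega)$ satisfy \textup{(A)} and \textup{(aDec)}, and let
$f\in W^{1,1}_\loc(\Omega)$. Then
\[
\lim_{r\to0^+}\varrho(D_rf)=\varrho(c_n|\nabla f|)\quad\text{in }[0,\infty].
\]
If the limit is finite, then $\sup_{r>0}\varrho(D_rf)<\infty$.
\end{lemma}

\begin{proof}
Write $g_r:=\phi(\cdot,D_rf)$ and $g:=\phi(\cdot,c_n|\nabla f|)$. By
Lemma~\ref{lem:point} and the continuity of $\phi(x,\cdot)$, $g_r\to g$ a.e. Fatou's
lemma gives $\int_\Omega g\le\liminf_{r\to0^+}\int_\Omega g_r$. It remains to bound
$\int_\Omega g_r$ from above when $g\in L^1(\Omega)$.

Let $K:=1+\int_\Omega g$ and $u:=c_n|\nabla f|/K$. By \eqref{eq:inc},
$\phi(\cdot,u)\le g/K$, so $\varrho(u)<1$. Extend $w:=g+h\in L^1(\Omega)$ by zero to
$\Rn$. For a.e.\ $x\in\Omega_r$, we apply \eqref{eq:poincare}, \eqref{eq:doubling}
and Lemma~\ref{lem:jensen} in turn:
\[
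g_r(x)\le\phi\big(x,\tfrac{PK}{c_n}u_{B(x,r)}\big)
\le C\phi\big(x,\tfrac\beta2u_{B(x,r)}\big)
\le C\big(w(x)+w_{B(x,r)}\big)=:G_r(x).
\]
Here $C$ does not depend on $x$ or $r$. The bound $g_r\le G_r$ also holds on
$\Omega\setminus\Omega_r$, where $g_r=0$. By Fubini's theorem,
$\int_\Omega G_r\le2C\int_\Omega w$, which proves the last assertion. By Lebesgue's
differentiation theorem, $G_r\to2Cw$ a.e. Fatou's lemma, applied to $G_r-g_r\ge0$,
now gives
\[
\int_\Omega(2Cw-g)\le\liminf_{r\to0^+}\int_\Omega(G_r-g_r)
\le2C\int_\Omega w-\limsup_{r\to0^+}\int_\Omega g_r.
\]
Thus $\limsup_{r\to0^+}\int_\Omega g_r\le\int_\Omega g$.
\end{proof}

\section{Main results}

The number $\varrho^\epsilon_\#(f)$ is the mean of $F(r):=\varrho(D_rf)$ with respect
to $\psi_\epsilon(r)\,dr$. Hence, for every $\gamma>0$,
\begin{equation}\label{eq:mean}
\Big(\inf_{(0,\gamma)}F\Big)\int_0^\gamma\psi_\epsilon\,dr
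\le\varrho^\epsilon_\#(f)
\le\sup_{(0,\gamma)}F+\Big(\sup_{(0,\infty)}F\Big)\int_\gamma^\infty\psi_\epsilon\,dr.
\end{equation}
We assume \eqref{eq:kernel} throughout this section.

\begin{proposition}\label{prop:direct}
Let $\phi\in\Phi(\Omega)$ satisfy \textup{(A)} and \textup{(aDec)}. If
$\nabla f\in L^\phix(\Omega;\Rn)$, then both limits in \eqref{eq:limits} exist, are
finite, and have the stated values.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:modular}, $F$ is bounded and
$F(r)\to\varrho(c_n|\nabla f|)<\infty$ as $r\to0^+$. Letting $\epsilon\to0^+$ and
then $\gamma\to0^+$ in \eqref{eq:mean} gives the first limit.

For the second, let $N:=c_n\|\nabla f\|_\phix$ and apply the first limit to
$f/\lambda$. If $\lambda>N$, then $\varrho(c_n|\nabla f|/\lambda)<1$ by
\eqref{eq:inc}. So for small $\epsilon$ we have $\varrho^\epsilon_\#(f/\lambda)<1$,
and hence $\|f\|^\epsilon_\#\le\lambda$. If $0<\lambda<N$, then
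$\varrho(c_n|\nabla f|/\lambda)>1$. So for small $\epsilon$ we have
$\varrho^\epsilon_\#(f/\lambda)>1$, and hence $\|f\|^\epsilon_\#\ge\lambda$.
Therefore $\|f\|^\epsilon_\#\to N$.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $\phi\in\Phi(\Omega)$ satisfy \textup{(A)}, \textup{(aInc)} and
\textup{(aDec)}. If $f\in L^1_\loc(\Omega)$ and
$\liminf_{\epsilon\to0^+}\varrho^\epsilon_\#(f)<\infty$, then
$\nabla f\in L^\phix(\Omega;\Rn)$.
\end{proposition}

\begin{proof}
The first inequality in \eqref{eq:mean} shows that
$\liminf_{r\to0^+}\varrho(D_rf)<\infty$. By Lemma~\ref{lem:modular}, it is enough to
prove that $f\in W^{1,1}_\loc(\Omega)$.

Fix an open set $U\subset\subset\Omega$. By (A0) and (aInc),
$t^p\le\sigma^p(1+c_\uparrow\phi(x,t))$ for a.e.\ $x$ and all $t\ge0$. Consequently,
\[
\Lambda:=\liminf_{r\to0^+}\|D_rf\|_{L^p(U)}<\infty.
\]
Take $\eta\in C_c^\infty(B(0,1))$ with $\int\eta=1$, and put
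$\eta_r:=r^{-n}\eta(\cdot/r)$. Since $\nabla\eta_r$ has integral zero and is bounded
by a constant times $r^{-n-1}$, for $x\in\Omega_r$ we have
\[
|\nabla(\eta_r*f)(x)|
=\bigg|\int_{B(x,r)}\nabla\eta_r(x-y)\big(f(y)-f_{B(x,r)}\big)\,dy\bigg|
\le C\,D_rf(x).
\]
For small $r$ the set $\Omega_r$ contains $U$, and $\eta_r*f\to f$ in $L^1(U)$. So
for $\zeta\in C_c^\infty(U)$ and $1\le i\le n$, H\"older's inequality gives
\[
\bigg|\int_Uf\,\partial_i\zeta\,dx\bigg|
=\lim_{r\to0^+}\bigg|\int_U\partial_i(\eta_r*f)\,\zeta\,dx\bigg|
\le C\Lambda\|\zeta\|_{L^{p'}(U)}.
\]
As $p>1$, the dual of $L^{p'}(U)$ is $L^p(U)$. Hence $\partial_if\in L^p(U)$, and
$f\in W^{1,1}_\loc(\Omega)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We finish by deducing the
version for weak $\Phi$-functions, using the standard passage to an equivalent
convex function (cf.\ \cite{HHK}). As in \cite{FHR}, the integrands in the modulars
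are understood to be measurable.

\begin{theorem}[{\cite[Theorem~4.6]{FHR}}]\label{thm:weak}
Suppose that $\phi\in\Phi_w(\Omega)$ satisfies \textup{(A)}, \textup{(aInc)} and
\textup{(aDec)}. Then the equivalence in Theorem~\ref{thm:main} remains true. When
its conditions hold, the upper and lower limits of $\varrho^\epsilon_\#(f)$ are
comparable to $\varrho(c_n|\nabla f|)$, and those of $\|f\|^\epsilon_\#$ are
comparable to $c_n\|\nabla f\|_\phix$, with constants depending only on $\phi$.
\end{theorem}

\begin{proof}
Define
\[
\tilde\phi(x,t):=\int_0^t\sup_{0<\tau<s}\frac{\phi(x,\tau)}\tau\,ds.
\]
The integrand is non-decreasing in $s$, and the supremum may be taken over rational
$\tau$. Moreover,
$\phi(x,t/2)\le\tilde\phi(x,t)\le L\phi(x,t)\le\phi(x,L^2t)$. Thus
$\tilde\phi\in\Phi(\Omega)$, and with $\kappa:=2L^2$,
\[
\phi(x,t/\kappa)\le\tilde\phi(x,t)\le\phi(x,\kappa t),
\qquad \tilde\phi^{-1}\le\kappa\,\phi^{-1}.
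\]
Applying (A) for $\phi$ at $t/\kappa$, we see that $\tilde\phi$ satisfies (A) with
the constants $\beta/\kappa^2$ and $\kappa\sigma$ and the same $h$. By
\eqref{eq:doubling}, $\tilde\phi$ and $\phi$ are comparable, so $\tilde\phi$ also
satisfies (aInc) and (aDec). The modulars and norms built from $\tilde\phi$ are
comparable to those built from $\phi$, uniformly in $\epsilon$. Now apply
Theorem~\ref{thm:main} to $\tilde\phi$.
\end{proof}

\end{document}
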